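\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\thisname}{}
\newtheorem*{generic}{\thisname}
\newenvironment{citethm}[1]
  {\renewcommand{\thisname}{Theorem~\ref{#1}}\begin{generic}}{\end{generic}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
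\newcommand{\St}{\mathrm{St}}
\newcommand{\OPol}{\mathrm{OPol}}
\DeclareMathOperator{\Tor}{Tor}

\title{Real Springer fibers beyond two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every partition of $n$ with $\ell\ge3$ rows, we identify the integral
cohomology ring of the real Springer fiber, in a range of degrees growing
linearly with the shortest row, with that of the homotopy fiber of an explicit
map $(\RP^{\ell-1})^n\to\Omega(SU(\ell)/SO(\ell))$. After inverting $2$, it
becomes the cohomology of a double loop space, tensored for even $\ell$ with a
regraded copy of the two-row odd cohomology of Lauda--Russell. This extends the
two-row theorem of Eberhardt--Naisse--Wilbert. We deduce that every finite
abelian group embeds in an integral cohomology group of a real Springer fiber.
We also determine the top cohomology group for all partitions.
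\end{abstract}

\maketitle

\section{Introduction}

The \emph{Springer fiber} $\fB_\lambda$ of a partition $\lambda$ of $n$ is the
variety of full flags in $n$-space that are stable under a nilpotent operator of
Jordan type $\lambda$. The cohomology ring of $\fB_\lambda(\bC)$ is the quotient
of a polynomial ring by the Tanisaki ideal~\cite{Tan}. Motivated by odd Khovanov
homology, Lauda--Russell~\cite{LR} replaced the commuting variables by
anticommuting ones, and obtained the \emph{odd cohomology} $OH_\lambda$.

Building on work of Naisse--Vaz~\cite{NV}, Eberhardt--Naisse--Wilbert~\cite{ENW}
found a geometric meaning for this construction when $\lambda$ has two rows.
They described $\fB_{(n-k,k)}(\bR)$ as a union of subtori of $(S^1)^n$, and
proved that there is a ring isomorphism
\begin{equation}\label{eq:ENW}
H^*(\fB_{(n-k,k)}(\bR);\bZ)\cong OH_{(n-k,k)}.
\end{equation}
With a view to odd $\mathfrak{sl}_n$-link homologies, they proposed to study
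real Springer fibers with more rows, where they expected new phenomena.

Some results are available in that generality. Chen--Nadler~\cite{CN} showed
that the Hecke algebra at $q=-1$ acts on $H^*(\fB_\lambda(\bR);\bC)$. Modulo
$2$, real and complex points can be compared by the method of
Borel--Haefliger~\cite{BH}; see~\cite{Hone} for a recent sheaf-theoretic form of
this comparison. For the flag manifold, which is the case $\lambda=(1^n)$,
Hudson--Matszangosz--Wendt~\cite{HMW} proved that all torsion has order $2$. We
know of no earlier work on the integral cohomology for other partitions.

\smallskip

Our approach is to view $\fB_\lambda(\bR)$ as a fiber of a multiplication map in
a loop group, and to compare this fiber with the homotopy fiber. The comparison
is in the spirit of homology fibrations~\cite{MS} and of Segal's theorem on
rational functions~\cite{Seg}. For stability results on complex Springer fibers,
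see Kim~\cite{Kim}.

\subsection*{Main results}
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ of $n$, put
\begin{equation}\label{eq:w}
w(\lambda):=(\ell-1)\lambda_\ell+\#\{i\mid\lambda_i>\lambda_\ell\}.
\end{equation}
Let $X_\ell:=SU(\ell)/SO(\ell)$. In Section~\ref{sec:top} we realize
$\fB_\lambda(\bR)$ as a fiber of an explicit map $\Phi$ from $(\RP^{\ell-1})^n$
to a model of $\Omega X_\ell$. Its homotopy fiber $F_{n,\ell}$ depends only on
$n$ and $\ell$.

\begin{citethm}{thm:stable}
Let $\ell\ge3$. The ring homomorphism
$H^*(F_{n,\ell};\bZ)\to H^*(\fB_\lambda(\bR);\bZ)$ is bijective in degrees at
most $w(\lambda)-3$ and injective in degree $w(\lambda)-2$.
\end{citethm}

From this we obtain a counterpart of \eqref{eq:ENW} for any number of rows.
Write $\Bbbk:=\bZ[\frac12]$, let $\Omega^2_0$ denote the identity component of
the double loop space, and let $OH^{[d]}_{(n-k,k)}$ be the ring $OH_{(n-k,k)}$
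with its generators placed in degree $d$.

\begin{citethm}{thm:odd}
Let $\ell\ge3$ and $k=\lambda_\ell$. In degrees at most $w(\lambda)-3$ there is
an isomorphism of graded rings
\[
H^*(\fB_\lambda(\bR);\Bbbk)\cong
\begin{cases}
H^*(\Omega^2_0X_\ell;\Bbbk),&\ell\text{ odd},\\
H^*(\Omega^2_0X_{\ell-1};\Bbbk)\otimes OH^{[\ell-1]}_{(n-k,k)},&\ell\text{ even}.
\end{cases}
\]
\end{citethm}

Since $X_1$ is a point, the same formula for $\ell=2$ is \eqref{eq:ENW} with $2$
inverted. The double loop space is thus invisible for two rows. It produces
$p$-torsion for every odd prime $p$ already for three rows
(Example~\ref{ex:three}). In fact there is no restriction on the torsion at all,
in contrast with both \eqref{eq:ENW} and~\cite{HMW}.

\begin{citethm}{thm:torsion}
If $\lambda$ has $8r$ rows, each of length at least $4$, then
$H^{24r-2}(\fB_\lambda(\bR);\bZ)$ contains $(\bZ/r)^{n-1}$. Hence every finite
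abelian group embeds in an integral cohomology group of a real Springer fiber.
\end{citethm}

At the other end of the grading, the two-row behavior persists. Let $f^\lambda$
be the number of standard Young tableaux of shape $\lambda$.

\begin{citethm}{thm:topdegree}
For every $\lambda$, the top integral cohomology group of $\fB_\lambda(\bR)$ is
free of rank $f^\lambda$.
\end{citethm}

We also record that \eqref{eq:ENW} extends to all $\lambda$ and all degrees
modulo $2$, and that over $\bZ$ it fails for every $\lambda$ with more than two
rows (Proposition~\ref{prop:mod2} and Corollary~\ref{cor:tworows}). We do not
determine the integral cohomology in the degrees between the range of
Theorem~\ref{thm:stable} and the top degree. That problem remains open.

\section{A topological description of real Springer fibers}\label{sec:top}

We describe $\fB_\lambda(\bR)$ as a space of factorizations of a loop and
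compare it with a homotopy fiber. We assume $\ell\ge3$ in this section.
(Co)homology has integer coefficients unless others are indicated. We write
$H^\BM_*$ for Borel--Moore homology. Recall that
$H_*(A,B)\cong H_*^\BM(A\setminus B)$ for a compact triangulable pair, such as a
compact semialgebraic one, and that $H^\BM_*([0,1)\times A)=0$ for compact
triangulable $A$.

\subsection{Lattices and loops}
Let $\cO:=\bR[[t]]$ and $L_0:=\cO^\ell$. A lattice $L\subset\bR((t))^\ell$ has
\emph{type} $\nu=(\nu_1\ge\dots\ge\nu_\ell)\in\bZ^\ell$ if it lies in the
$GL_\ell(\cO)$-orbit of $t^\nu L_0$, where
$t^\nu:=\operatorname{diag}(t^{\nu_1},\dots,t^{\nu_\ell})$. The lattices with
$\sum_i\nu_i=n$ form a component $\Gr^n$ of the real affine Grassmannian. Put
\[
Y=Y_n:=\{\text{chains of lattices }L_0\supset L_1\supset\dots\supset L_n
\mid\dim_\bR L_{a-1}/L_a=1\},
\]
and let $\mu:Y\to\Gr^n$ send a chain to $L_n$. Suppose $L$ has type $\nu$. If
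$\nu_\ell\ge0$, then $\mu^{-1}(L)$ is the space of composition series of the
$\cO$-module $L_0/L$, which is $\fB_\nu(\bR)$. Otherwise it is empty.

Let $P_\ell$ be the topological group of paths in $SU(\ell)$ that start at $1$
and end in $SO(\ell)$. Projection to $X_\ell$ gives
$P_\ell\simeq\Omega X_\ell$. The endpoint map $P_\ell\to SO(\ell)$ has the
simply connected fiber $\Omega SU(\ell)$, so it identifies $\pi_1(P_\ell)$ with
$\bZ/2$. We use the following facts, for which we refer to~\cite{Mit}
and~\cite[Chapter~8]{PS}. The second is a theorem of Quillen.

\begin{enumerate}
\item[(G1)] The map $\gamma\mapsto\gamma L_0$ is a homeomorphism from the group
of loops $\gamma:S^1\to U(\ell)$ with entries in $\bR[t^{\pm1}]$ and
$\gamma(1)=1$ onto the space of all lattices.
\item[(G2)] Restricting such loops to the upper half circle gives a weak
homotopy equivalence $\Gr^0\to P_\ell$.
\item[(G3)] The Iwahori orbits are the cells of a CW structure on $\Gr^n$. Each
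cell is a simply transitive orbit of a unipotent subgroup of $GL_\ell(\cO)$. A
cell consisting of lattices of type $\nu$ has dimension at least
$d(\nu):=\sum_{i<j}\max(\nu_i-\nu_j-1,0)$.
\end{enumerate}

For a line $p\subset\bR^\ell$ with orthogonal projection $\pi_p$, put
$\gamma_p(t):=1-\pi_p+t\pi_p$. Then $r_p:=\gamma_p(-1)$ is a reflection. We use
the same notation when $p$ is replaced by a unit vector spanning it, and we fix
a unit vector $e$. The sublattices of codimension one in $\gamma L_0$ are
exactly the $\gamma\gamma_pL_0$. So (G1) gives the following real form of a
trivialization used by Cautis--Kamnitzer~\cite{CK}.

\begin{prop}\label{prop:loops}
Setting $L_a=\gamma_{p_1}\cdots\gamma_{p_a}L_0$ defines a homeomorphism
$(\RP^{\ell-1})^n\cong Y$, under which
\[
\fB_\lambda(\bR)\cong\{(p_1,\dots,p_n)\mid
\gamma_{p_1}\cdots\gamma_{p_n}=t^\lambda\}.
\]
\end{prop}

Thus $\fB_\lambda(\bR)$ is a fiber of
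\[
\Phi:(\RP^{\ell-1})^n\to P_\ell,\qquad
(p_1,\dots,p_n)\mapsto\gamma_{p_1}\cdots\gamma_{p_n}\gamma_e^{-n}.
\]
Let $F_{n,\ell}$ be the homotopy fiber of $\Phi$. By (G1) and (G2), it is weakly
equivalent to the homotopy fiber of $\mu$ over any point. The rest of this
section is devoted to the next result.

\begin{thm}\label{thm:stable}
Let $\lambda$ be a partition of $n$ with $\ell\ge3$ rows. The inclusion of the
fiber into the homotopy fiber satisfies
\[
H_q(F_{n,\ell},\fB_\lambda(\bR))=0\qquad\text{for }q\le w(\lambda)-2.
\]
Hence, with any coefficients, $H^q(F_{n,\ell})\to H^q(\fB_\lambda(\bR))$ is
bijective for $q\le w(\lambda)-3$ and injective for $q=w(\lambda)-2$.
\end{thm}

\subsection{Moving one box}
Let $a\ge b\ge1$, and let $\rho=(\rho_1,\rho_2,\dots)$ be a finite list of
nonnegative integers. For $s\in\bR$, let $M_s$ be the $\cO$-module with
generators $g,h,f_1,f_2,\dots$ and relations
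\[
t^ag=s\,t^{b-1}h,\qquad t^bh=0,\qquad t^{\rho_m}f_m=0.
\]
The elements $t^ig$ $(i<a)$, $t^ih$ $(i<b)$ and $t^if_m$ $(i<\rho_m)$ form a
basis for every $s$. Up to order, the Jordan type of $t$ is $(a,b,\rho)$ for
$s=0$. For $s\ne0$ it is $(a+1,b-1,\rho)$, as one sees by replacing $h$ with
$h-s^{-1}t^{a-b+1}g$. Let $Z(a,b;\rho)$ be the space of pairs consisting of a
number $s\in[0,1)$ and a composition series of $M_s$. We study it by a family
version of Spaltenstein's recursion~\cite{Spa}.

\begin{lem}\label{lem:family}
We have $H_q^\BM(Z(a,b;\rho))=0$ for $q<\delta:=b+\sum_m\min(\rho_m,b)$.
\end{lem}

\begin{proof}
We use induction on $\dim M_s$. Discard the $f_m$ with $\rho_m=0$. Give $f_m$,
$g$ and $h$ the \emph{lengths} $\rho_m$, $a+\frac12$ and $b-\frac12$, and list
the generators as $u_1,u_2,\dots$ in order of weakly decreasing length. If $i<j$
and $l$ is the integer part of the length of $u_i$, then $t^lu_j=0$ in every
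$M_s$. Therefore, for $c\in\bR$, the substitution $u_i\mapsto u_i+cu_j$ fixing
the other generators respects the relations. It defines an automorphism of $M_s$
that depends continuously on $s$ and $c$.

The maximal proper submodule in a composition series is the kernel of a nonzero
homomorphism $\phi:M_s\to\cO/t\cO$, unique up to a scalar. Let
$Z_j\subset Z(a,b;\rho)$ be the locus where $j$ is the largest index with
$\phi(u_j)\ne0$. The unions $Z_1\cup\dots\cup Z_j$ are closed. The automorphisms
above give
\[
Z_j\cong\bR^{j-1}\times Z_j',
\]
where $Z'_j\subset Z_j$ is the locus on which $\phi(u_i)=0$ for all $i\ne j$.
There, $\ker\phi$ is generated by $tu_j$ and the $u_i$ with $i\ne j$. It
suffices to show that $H^\BM_q(Z_j')=0$ for $q<\delta-(j-1)$. There are four
cases.
\begin{enumerate}
\item If $u_j=f_m$, then $Z_j'$ is the space obtained by lowering $\rho_m$ by
one. This leaves $\delta$ unchanged if $\rho_m>b$. If $\rho_m\le b$, it lowers
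$\delta$ by one, but then $g$ precedes $f_m$ and so $j\ge2$.
\item If $u_j=g$ and $a>b$, then $Z_j'=Z(a-1,b;\rho)$ and $\delta$ is unchanged.
\item If $u_j=g$ and $a=b$, then $\ker\phi$ is the direct sum of the cyclic
modules generated by $tg-sh$, by $h$ and by the $f_m$. Their dimensions are
$a-1$, $b$ and $\rho_m$. This trivializes the family, so $Z_j'$ is the product
of $[0,1)$ with a Springer fiber, and $H^\BM_*(Z'_j)=0$.
\item If $u_j=h$, then $j-1=1+\#\{m\mid\rho_m\ge b\}$. For $b\ge2$ we have
$Z_j'=Z(a,b-1;\rho)$, and $\delta$ is lowered by exactly $j-1$. For $b=1$ we
have $j-1=\delta$, and there is nothing to prove.
\end{enumerate}
In each case the claim holds, either directly or by induction.
\end{proof}

Let $E$ be the space of pairs $(y,\omega)$, where $y\in Y$ and $\omega$ is a
path in $\Gr^n$ starting at $\mu(y)$. The endpoint map $E\to\Gr^n$ is a
fibration, and the constant paths embed $Y$ in $E$ as a deformation retract. For
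$K\subset\Gr^n$, let $E_K$ and $Y_K$ be the preimages of $K$, and put
\[
D_q(K):=H_q(E_K,Y_K).
\]
The group $GL_\ell(\cO)$ acts on $(E,Y)$, so $D_q(\{L\})$ depends up to
isomorphism only on the type $\nu$ of $L$. We denote it by $D_q(\nu)$. Thus
$D_q(\lambda)$ is the group in Theorem~\ref{thm:stable}.

We define $w(\nu)$ by \eqref{eq:w} for every type $\nu\in\bZ^\ell$, keeping
$\ell$ fixed. Let $\beta$ be the \emph{balanced} type, that is, the unique type
with sum $n$ and $\beta_1-\beta_\ell\le1$. Note that $w(\beta)=n-\beta_\ell$.

\begin{lem}\label{lem:balance}
For every type $\nu$ with sum $n$, we have $w(\nu)\le w(\beta)\le w(\nu)+d(\nu)$,
and $D_q(\nu)\cong D_q(\beta)$ for $q<w(\nu)$.
\end{lem}

\begin{proof}
The second inequality holds because $\nu_\ell\le\beta_\ell$ and
\[
d(\nu)\ge\sum_i\max(\nu_i-\nu_\ell-1,0)=n-\nu_\ell-w(\nu).
\]
If $\nu_\ell<0$, then $w(\nu)\le0$ and the other claims are trivial. So suppose
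$\nu_\ell\ge0$ and $\nu\ne\beta$. Take $a=\nu_1-1$, $b=\nu_\ell+1$ and
$\rho=(\nu_2,\dots,\nu_{\ell-1})$. Then $a\ge b$ and $\delta=w(\nu)$. The
presentation of $M_s$ gives $M_s=L_0/L(s)$ for an arc of lattices
$K=\{L(s)\mid0\le s\le1\}$. The type of $L(1)$ is $\nu$. The type $\nu'$ of
$L(0)$ is obtained by moving a box from a longest row of $\nu$ to a shortest
one.

Rescaling $h$ trivializes $Y_K$ over $(0,1]$, so
$H_*(Y_K,Y_{\{L(0)\}})=0$. By Lemma~\ref{lem:family} we have
$H_q(Y_K,Y_{\{L(1)\}})=0$ for $q<w(\nu)$. Each $E_{\{L(s)\}}\to E_K$ is a
homotopy equivalence. The exact sequences of the triples
$(E_K,Y_K,Y_{\{L(s)\}})$ for $s=0,1$ now give
\[
D_q(\nu)\cong D_q(K)\cong D_q(\nu')\qquad\text{for }q<w(\nu).
\]
If $\nu'_\ell=\nu_\ell$, then $w(\nu')=w(\nu)+1$. Otherwise
$w(\nu')\ge(\ell-1)(\nu_\ell+1)=w(\nu)$. Since $\sum_i\nu_i^2$ decreases at each
step, iteration leads to $\beta$.
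\end{proof}

\subsection{From the fiber to the homotopy fiber}
By (G2), the universal cover of $\Gr^n$ has two sheets. Let $\tilde D_q(K)$ be
defined as $D_q(K)$, after pulling back $E_K$ and $Y_K$ to this cover. Since $Y$
is a deformation retract of $E$, we have $\tilde D_*(\Gr^n)=0$.

\begin{lem}\label{lem:cell}
Let $K\subset K'$ be finite subcomplexes of $\Gr^n$ that differ by one cell, of
dimension $d$ and type $\nu$. There is an exact sequence
\[
D_{q+1-d}(\nu)^{\oplus2}\to\tilde D_q(K)\to\tilde D_q(K').
\]
\end{lem}

\begin{proof}
By the group action in (G3), the pair $(E,Y)$ restricts over the open cell to a
product $\bR^d\times(E_{\{L\}},Y_{\{L\}})$. Let $K''$ be the complement in $K'$
of the open unit ball of this $\bR^d$. Then $K''$ deformation retracts onto $K$,
so $H_*(E_{K''},E_K)=0$. Moreover,
\[
H_*(Y_{K''},Y_K)=H_*^\BM([1,\infty)\times S^{d-1}\times Y_{\{L\}})=0.
\]
The same holds on the double cover, so $\tilde D_*(K)\cong\tilde D_*(K'')$. By
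excision, the relative term for $K''\subset K'$ is the homology of two copies of
$(D^d,S^{d-1})\times(E_{\{L\}},Y_{\{L\}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemma~\ref{lem:balance}, it is enough to show that $D_q(\beta)=0$ for
$q\le w(\beta)-2$.

Suppose first that $\ell$ does not divide $n$. The lattices of type $\beta$ form
a subcomplex $G$, which is a Grassmannian of proper nonzero subspaces of
$\bR^\ell$. In particular $\pi_1(G)=\bZ/2$. For $\nu\ne\beta$ we have
$d(\nu)\ge1$. Equality would force $\nu=(c+1,c,\dots,c,c-1)$, whose sum is
divisible by $\ell$. Hence all cells outside $G$ have dimension at least $2$.
So $\pi_1(G)\to\pi_1(\Gr^n)=\bZ/2$ is onto, and therefore bijective. This means
that the preimage of $G$ in the universal cover is simply connected.

We argue by induction on $q$. Let $q\le w(\beta)-2$, and assume $D_j(\beta)=0$
for $j<q$. As $O(\ell)$ acts transitively on $G$, the pair $(E_G,Y_G)$ is a
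fiber bundle pair over $G$. The Serre spectral sequence gives
$\tilde D_q(G)\cong D_q(\beta)$. Consider a cell outside $G$, of dimension $d$
and type $\nu$. By Lemma~\ref{lem:balance},
\[
q+1-d\le w(\beta)-1-d(\nu)<w(\nu),
\]
and so $D_{q+1-d}(\nu)\cong D_{q+1-d}(\beta)$. This group is zero, because
$d\ge2$. We attach the cells one at a time, apply Lemma~\ref{lem:cell} and pass
to the direct limit. This shows that $\tilde D_q(G)\to\tilde D_q(\Gr^n)=0$ is
injective. Thus $D_q(\beta)=0$.

Now suppose $n=c\ell$, and let $L=t^cL_0$. The map
$E_{\{L\}}\to\RP^{\ell-1}$ recording $L_1$ is $O(\ell)$-equivariant, so it makes
$(E_{\{L\}},Y_{\{L\}})$ a fiber bundle pair. After translating $L_1$ to $L_0$,
its fiber is the analogous pair for $n-1$ and the balanced type
$\beta'=(c,\dots,c,c-1)$. We have $w(\beta')=(\ell-1)c=w(\beta)$. The first case
and the Serre spectral sequence finish the proof.
\end{proof}

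\section{Cohomology of real Springer fibers}\label{sec:coh}

We now compare $H^*(\fB_\lambda(\bR))$ with odd cohomology, first modulo $2$ and
then with $2$ inverted. At the end of the section we treat the top degree.

\subsection{Odd cohomology}
Let $\OPol_n$ be the ring with generators $x_1,\dots,x_n$ and relations
$x_ax_b=-x_bx_a$ for $a\ne b$. We call the polynomial degree the \emph{weight}.
For $S=\{s_1<\dots<s_m\}\subset\{1,\dots,n\}$, let $\ve_r^S$ be the part of
weight $r$ in
\[
(1+x_{s_1})(1-x_{s_2})\cdots(1+(-1)^{m-1}x_{s_m}).
\]
Following~\cite{LR}, $OH_\lambda$ is the quotient of $\OPol_n$ by the left ideal
generated by the elements
\begin{equation}\label{eq:tanisaki}
\ve_r^S\quad\text{with }|S|=n-j\text{ and }r>\lambda'_1+\dots+\lambda'_j-j,
\qquad j\ge0,
\end{equation}
where $\lambda'$ is the transposed partition. For $\lambda=(n-k,k)$ the
condition reads $r>\min(k,n-|S|)$. In this case the ideal contains all $x_a^2$
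(see~\cite[\S3.1]{ENW}), so $OH_{(n-k,k)}$ is a quotient ring of the exterior
algebra $\Lambda:=\OPol_n/(x_1^2,\dots,x_n^2)$.

Put $y_a:=(-1)^{a-1}x_a$ and $\ve_r:=\ve_r^{\{1,\dots,n\}}$, so that
$\cE:=\sum_r\ve_r=(1+y_1)\cdots(1+y_n)$. Call a monomial
$y_{t_1}\cdots y_{t_j}$ with $t_1<\dots<t_j$ \emph{standard} if $t_r\ge2r$ for
all $r$. By the ballot theorem there are $\binom nj-\binom n{j-1}$ standard
monomials of weight $j\le n/2$.

\begin{lem}\label{lem:exterior}
Let $I\subset\Lambda$ be the ideal generated by $\ve_1,\dots,\ve_n$. Then
$\Lambda/I$ is spanned by the standard monomials, and
$\Lambda/I\to OH_{(n-k,k)}$ is bijective in weights at most $k$.
\end{lem}

\begin{proof}
Let $\partial_a$ be the odd derivation of $\Lambda$ with
$\partial_ay_b=\delta_{ab}$. For $v$ of weight one we have
$(1-y_b)(1-v)(1-y_b)=1-v-2y_b$. Since $(1+y_b)^{-1}=1-y_b$, this gives
\[
\partial_a\cE=\prod_{b<a}(1-y_b)\prod_{b>a}(1+y_b)
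=\Bigl(1-y_a-2\sum_{b<a}y_b\Bigr)\cE.
\]
Apply $\partial_a$ to $\cE$ successively for all $a\notin S$. By the first
expression, the part of weight $r$ in the result is $\pm\ve_r^S$. By the second
expression and the Leibniz rule, the result is $g\cE$, where $g$ involves only
weights at most $n-|S|$. Hence $\ve^S_r\in I$ whenever $r>n-|S|$. This proves
the second claim.

Suppose $y_{t_1}\cdots y_{t_j}$ is not standard, say $t_r<2r$. Let
$S=\{t_1,\dots,t_r\}\cup\{a\mid a>t_r\}$. Then $n-|S|=t_r-r<r$, so
$\ve_r^S\,y_{t_{r+1}}\cdots y_{t_j}\in I$. This expresses our monomial through
monomials with a larger sum of indices, and the first claim follows.
\end{proof}

\subsection{Coefficients modulo 2}
The following is a direct application of the method of~\cite{BH}. Note that
$OH_\lambda\otimes\bF_2$ is the quotient of $\bF_2[x_1,\dots,x_n]$ by the usual
Tanisaki ideal, and in particular a ring.

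\begin{prop}\label{prop:mod2}
For every $\lambda$, sending $x_a$ to the first Stiefel--Whitney class of the
$a$th tautological line bundle gives a ring isomorphism
$OH_\lambda\otimes\bF_2\cong H^*(\fB_\lambda(\bR);\bF_2)$.
\end{prop}

\begin{proof}
The variety $\fB_\lambda$ has a paving by affine spaces defined over
$\bR$~\cite{Spa}. The closure $C$ of each cell has fundamental classes
$[C(\bR)]$ and $[C(\bC)]$ modulo $2$. These form bases of
$H_*(\fB_\lambda(\bR);\bF_2)$ and $H_*(\fB_\lambda(\bC);\bF_2)$. On the flag
variety, the real cycle class map of~\cite{BH} is multiplicative and takes first
Chern classes to first Stiefel--Whitney classes. The degree of a zero-cycle
defined over $\bR$ has the same parity as its number of real points, counted
with multiplicity. So a monomial in the $x_a$ takes the same value on $[C(\bR)]$
as the corresponding monomial in Chern classes takes on $[C(\bC)]$. The maps
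from $\bF_2[x_1,\dots,x_n]$ to the two cohomology rings therefore have the same
matrix. The complex one is onto and its kernel is the Tanisaki ideal,
by~\cite{Tan} (see~\cite{GLW} for integer coefficients).
\end{proof}

\begin{cor}\label{cor:tworows}
If $\lambda$ has at least three rows, then $H^1(\fB_\lambda(\bR))=0$ and
$H^2(\fB_\lambda(\bR))$ has $2$-torsion. In particular,
$H^*(\fB_\lambda(\bR))$ and $OH_\lambda$ are not isomorphic as graded groups.
\end{cor}

\begin{proof}
The only nonzero generators \eqref{eq:tanisaki} of weight at most $2$ are
$\ve_1$ and $\ve_2$. So $OH_\lambda$ is $\bZ^{n-1}$ in weight one. Suppose that
$\xi=\sum c_ax_a\in H^1(\fB_\lambda(\bR);\bF_2)$ has $Sq^1\xi=\xi^2=0$. Then
$\sum c_ax_a^2=(\sum b_ax_a)\ve_1+b\,\ve_2$ in $\bF_2[x_1,\dots,x_n]$ for some
$b_a,b\in\bF_2$. Comparing coefficients gives $b_a=c_a$ and $c_a+c_{a'}=b$ for
$a\ne a'$. As $n\ge3$, all $c_a$ are equal, and $\xi=0$. Thus $Sq^1$ is
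injective on $H^1(\fB_\lambda(\bR);\bF_2)\ne0$, which implies both claims about
the integral cohomology.
\end{proof}

\begin{rem}
One might hope to repair \eqref{eq:ENW} by viewing $OH_\lambda$ as a complex of
cellular cochains. This is impossible in general, because $OH_{(2,2,2)}$ has
torsion. Indeed, take for $S$ the complement of $\{1\}$ or of $\{2\}$ in
\eqref{eq:tanisaki}. Since $g\cE\equiv g$ for all $g$, the parts of weight at
least $3$ in the series $(1+y_1)^{-1}$ and $(1-y_1)(1+y_2)^{-1}(1+y_1)^{-1}$ lie
in the left ideal. It therefore contains
\[
y_1^3,\qquad z_3=2y_1y_2^2+y_2^3,\qquad z_4=2y_1^2y_2^2+y_2^4,
\]
and hence $(2y_1+y_2)z_3-z_4=2y_1^2y_2^2$. But $x_1^2x_2^2$ is nonzero modulo
$2$. It is pulled back from the point class of the $\mathbb P^2$-bundle over
$\mathbb P^2$ formed by the first two steps of the flag, and one cell of the
paving projects birationally onto this bundle. So the freeness of $OH_\lambda$
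asserted in~\cite{LR} does not hold for all $\lambda$. We do not use it.
\end{rem}

\subsection{Inverting 2}
Our next goal is to compute the stable cohomology over $\Bbbk=\bZ[\frac12]$.

\begin{thm}\label{thm:odd}
Let $\lambda$ be a partition of $n$ with $\ell\ge3$ rows, and let
$k=\lambda_\ell$. In degrees at most $w(\lambda)-3$, the graded ring
$H^*(\fB_\lambda(\bR);\Bbbk)$ is isomorphic to $H^*(\Omega_0^2X_\ell;\Bbbk)$ if
$\ell$ is odd, and to
$H^*(\Omega^2_0X_{\ell-1};\Bbbk)\otimes OH^{[\ell-1]}_{(n-k,k)}$ if $\ell$ is
even.
\end{thm}

The even case needs three lemmas, in which $\ell\ge4$ is even and $d:=\ell-1$.
Consider the based map
\[
\jmath:S^d\to P_\ell,\qquad v\mapsto\gamma_v\gamma_e^{-1}.
\]
It extends multiplicatively to a map $\hat\jmath:J\to P_\ell$ on the James
construction $J:=J(S^d)\simeq\Omega S^\ell$. Let $\bS:=(S^d)^n$, which is the
universal cover of $Y$. We identify $H^*(\bS)$ with $\Lambda$, where $x_a$ is
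the generator of the $a$th factor and has degree $d$. The map $\vartheta:=-r_e$
of $S^d$ fixes $e$ and has degree $-1$. Define
\[
\psi:\bS\to J,\qquad
(v_1,\dots,v_n)\mapsto v_1\cdot\vartheta(v_2)\cdots\vartheta^{n-1}(v_n).
\]
The ring $A:=H^*(J)$ has a $\bZ$-basis $\alpha_r\in H^{rd}(J)$, $r\ge0$. Under
the plain product map $\bS\to J$, the class $\alpha_r$ pulls back to
$\sum_{a_1<\dots<a_r}x_{a_1}\cdots x_{a_r}$, see~\cite[\S3.2]{Hat}. Therefore
\begin{equation}\label{eq:james}
\psi^*\alpha_r=\ve_r.
\end{equation}
The first lemma thus accounts for the alternating signs in odd cohomology.

\begin{lem}\label{lem:signs}
The composite $\bS\to Y\xrightarrow{\Phi}P_\ell$ is homotopic to
$\hat\jmath\circ\psi$.
\end{lem}

\begin{proof}
The composite sends $(v_a)$ to
$\prod_{a=1}^n\gamma_e^{a-1}\jmath(v_a)\gamma_e^{1-a}$. On the upper half
circle, $\gamma_e$ is a path from $1$ to $r_e$. Contracting it to its endpoint
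deforms conjugation by $\gamma_e$ into conjugation by $r_e$, through
automorphisms of $P_\ell$. Finally $r_e\jmath(v)r_e=\jmath(\vartheta v)$.
\end{proof}

The second lemma is a splitting of the kind studied by Harris~\cite{Har}. We
need it for our particular map, so we give a proof.

\begin{lem}\label{lem:split}
The map $P_{\ell-1}\times J\to P_\ell$,
$(\gamma,x)\mapsto\gamma\cdot\hat\jmath(x)$, induces an isomorphism on
$\pi_*\otimes\Bbbk$.
\end{lem}

\begin{proof}
In this proof all homotopy groups are tensored with $\Bbbk$. Let
$\bar\jmath:S^\ell\to X_\ell$ be adjoint to $\jmath$. We must show that
$\pi_*(X_{\ell-1})\oplus\pi_*(S^\ell)\to\pi_*(X_\ell)$ is bijective.

View $X_\ell$ as the space of oriented real subspaces
$U=g\bR^\ell\subset\bC^\ell$ with $g\in SU(\ell)$. The sphere bundle of the
tautological bundle is $\Sigma=SU(\ell)/SO(\ell-1)$. Forgetting $U$ gives a
fibration $\Sigma\to S^{2\ell-1}$ with fiber $X_{\ell-1}$. The pullback of the
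tautological bundle along $\bar\jmath$ has clutching function $v\mapsto r_vr_e$.
It is therefore the tangent bundle of $S^\ell$, with Euler number $\pm2$. Its
sphere bundle $V:=\bar\jmath^*\Sigma$ is simply connected and has the
$\Bbbk$-homology of $S^{2\ell-1}$.

Let $z$ be a regular value of $V\to\Sigma\to S^{2\ell-1}$. Since $U^\perp=iU$,
we have $z\in U$ exactly when the orthogonal projection of $iz$ to $U$ vanishes.
So the preimages of $z$ are the zeros of a section of the pulled back bundle. At
a preimage, the differential maps the fiber directions identically onto
$U\cap z^\perp$. The induced map from the tangent space of $S^\ell$ to the
quotient $iU$, multiplied by $i$, is up to a fixed sign the derivative of the
section. Hence $V\to S^{2\ell-1}$ has degree $\pm2$, and it is an isomorphism on
$\pi_*$.

It follows that $\pi_*(X_{\ell-1})\oplus\pi_*(V)\cong\pi_*(\Sigma)$. In terms of
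relative groups of maps, this says that
$\pi_*(X_{\ell-1})\to\pi_*(\Sigma,V)$ is bijective. As $V$ is a pullback of
$\Sigma$, we have $\pi_*(\Sigma,V)\cong\pi_*(X_\ell,S^\ell)$, and the claim
follows.
\end{proof}

\begin{lem}\label{lem:W}
Let $W$ be the homotopy fiber of $\psi$, and let $k\le n/2$. In degrees at most
$dk+d-2$, the map $H^*(\bS)\to H^*(W)$ induces an isomorphism
$OH^{[d]}_{(n-k,k)}\cong H^*(W)$.
\end{lem}

\begin{proof}
Give $\alpha_r$ the weight $r$, and let $O\subset\Lambda$ be the span of the
standard monomials. By \eqref{eq:james} and Lemma~\ref{lem:exterior}, the
$A$-module map $A\otimes O\to\Lambda$ is onto. In weight $j\le k$ both sides are
free abelian of rank $\binom nj$, so its kernel $N$ lies in weights at least
$k+1$. For $i\ge1$, the group $\Tor_i^A(\bZ,\Lambda)$ embeds in
$\Tor_{i-1}^A(\bZ,N)$. By the bar resolution it lies in weights at least $k+i$.
In the Eilenberg--Moore spectral sequence
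$\Tor^A(\bZ,\Lambda)\Rightarrow H^*(W)$, it therefore has total degree at least
$d(k+i)-i\ge dk+d-1$. In lower degrees only $\Tor_0^A(\bZ,\Lambda)=\Lambda/I$
remains, and only weights at most $k$ occur. Now apply
Lemma~\ref{lem:exterior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Theorem~\ref{thm:stable} we may replace $\fB_\lambda(\bR)$ with
$F:=F_{n,\ell}$. When $p$ runs through a projective line containing $\bR e$, the
loop $r_pr_e$ generates $\pi_1(SO(\ell))$. So $\Phi$ is nontrivial on the
fundamental group of each factor of $Y$. Let $\tilde P_\ell$ be the universal
cover of $P_\ell$, and let $Y'$ be the induced double cover of $Y$. Then $F$ is
the homotopy fiber of $Y'\to\tilde P_\ell$. We obtain a fibration
\[
\Omega\tilde P_\ell\to F\to Y',\qquad\Omega\tilde P_\ell\simeq\Omega_0^2X_\ell.
\]
It is pulled back from a simply connected space, so its Serre spectral sequence
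has constant coefficients.

Let $\ell$ be odd. The homology of $\RP^{\ell-1}$ over $\Bbbk$ is concentrated
in degree $0$, and with sign-twisted coefficients it is concentrated in degree
$\ell-1$. By the K\"unneth formula, the reduced $\Bbbk$-homology of $Y'$
vanishes below degree $n(\ell-1)$. So restriction to the fiber is an isomorphism
on $H^q(-;\Bbbk)$ for $q<n(\ell-1)-1$, which covers our range.

Let $\ell$ be even. The deck group of $\bS\to Y'$ is a $2$-group acting
trivially on homology, so this covering is a $\Bbbk$-homology isomorphism. We
may thus replace $F$ with the homotopy fiber of $\bS\to\tilde P_\ell$. By
Lemma~\ref{lem:signs}, this map is homotopic to the composite
\[
\bS\xrightarrow{(1,\psi)}\tilde P_{\ell-1}\times J\xrightarrow{\theta}\tilde P_\ell,
\]
where $\theta$ lifts the map of Lemma~\ref{lem:split}. The homotopy fiber of
$(1,\psi)$ is $\Omega\tilde P_{\ell-1}\times W$. It maps to the homotopy fiber
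of the composite by a map of fibrations over $\bS$, which is $\Omega\theta$ on
the fibers. Now $\Omega\theta$ is a map of connected H-spaces that is bijective
on $\pi_*\otimes\Bbbk$, hence on $\Bbbk$-homology. Therefore
\[
H^*(F;\Bbbk)\cong H^*(\Omega_0^2X_{\ell-1}\times W;\Bbbk)
\]
as rings. Since $w(\lambda)\le dk+d$, Lemma~\ref{lem:W} and the K\"unneth
formula complete the proof. (The proof of that lemma shows that $H^*(W)$ is free
in the range considered.)
\end{proof}

\begin{exe}\label{ex:three}
The manifold $X_3$ is simply connected and has the $\Bbbk$-homology of $S^5$. So
for three rows we get
\[
H^q(\fB_\lambda(\bR);\Bbbk)\cong H^q(\Omega^2S^5;\Bbbk)
\qquad\text{for }q\le2\lambda_3-3.
\]
For an odd prime $p$, the group $H^{4p-1}(\Omega^2S^5)$ contains $\bZ/p$,
see~\cite[Chapter~III]{CLM}. Hence so does $H^{4p-1}(\fB_\lambda(\bR))$ once
$\lambda_3\ge2p+1$. For instance, $H^{11}(\fB_{(7,7,7)}(\bR))$ has $3$-torsion.
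\end{exe}

\subsection{The top degree}
The dimension of $\fB_\lambda$ is $b_\lambda:=\sum_i(i-1)\lambda_i$, and its
paving has $f^\lambda$ cells of this dimension~\cite{Spa}. We adapt Steinberg's
counting argument~\cite{Ste} to real points; compare the real Springer theory
of~\cite{CN}.

\begin{thm}\label{thm:topdegree}
For every partition $\lambda$, we have
$H^{b_\lambda}(\fB_\lambda(\bR);\bZ)\cong\bZ^{f^\lambda}$.
\end{thm}

\begin{proof}
By the paving, this group is a quotient of $\bZ^{f^\lambda}$. It suffices to
show that its rank $h_\lambda$ equals $f^\lambda$. Since
$\sum_\lambda(f^\lambda)^2=n!$, we only need $\sum_\lambda h_\lambda^2\ge n!$.
This is clear for $n\le2$, so let $n\ge3$.

Let $\Fl$ be the real flag manifold. It is orientable, and $H^1(\Fl;\bQ)=0$. Let
$\St$ be the space of triples consisting of a real nilpotent matrix and two real
flags stable under it. Put $m:=n(n-1)$. The locus $\St_\pi$ where the flags have
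relative position $\pi\in S_n$ is the conormal bundle of a $GL_n(\bR)$-orbit in
$\Fl\times\Fl$. It is an $m$-manifold homotopy equivalent to $\Fl$. The total
space of a conormal bundle inherits an orientation from the ambient manifold,
and $GL_n(\bR)$ preserves the product orientation of $\Fl\times\Fl$. So
$H_m^\BM(\St_\pi;\bQ)$ is the trivial one-dimensional representation of
$\pi_0GL_n(\bR)$, and $H^\BM_{m-1}(\St_\pi;\bQ)=H^1(\Fl;\bQ)=0$. The long exact
sequences show that the invariants in $H_m^\BM(\St;\bQ)$ have dimension $n!$.

Now decompose $\St$ by Jordan type instead. The piece $\St_\lambda$ is a bundle
with fiber $\fB_\lambda(\bR)^2$ over a single $GL_n(\bR)$-orbit of dimension
$m-2b_\lambda$. Hence $H^\BM_m(\St_\lambda;\bQ)$ is the space of global sections
of an equivariant local system of rank $h_\lambda^2$ on that orbit. An invariant
section is determined by its value at one point. The long exact sequences now
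give $n!\le\sum_\lambda h_\lambda^2$.
\end{proof}

\section{Torsion}

In this section we use Theorem~\ref{thm:stable} over $\bZ$ to construct torsion
classes of arbitrary order, including powers of $2$.

\begin{thm}\label{thm:torsion}
Let $\lambda$ be a partition of $n$ with an even number $\ell\ge4$ of rows.
\begin{enumerate}
\item If $\lambda_\ell\ge3$, then $H^{2\ell-1}(\fB_\lambda(\bR);\bZ)$ contains
an element of order $\ell/\gcd(\ell,4)$.
\item If $\lambda_\ell\ge4$ and $\ell=8r$, then
$H^{3\ell-2}(\fB_\lambda(\bR);\bZ)$ contains $(\bZ/r)^{n-1}$.
\end{enumerate}
In particular, every finite abelian group embeds in an integral cohomology group
of a real Springer fiber.
\end{thm}

\subsection{A test space}
Our classes will be detected on the connected space $Q:=\Omega^2SU(\ell)$. We
recall some results of Bott~\cite{Bott}. The Pontryagin ring
$H_*(\Omega SU(\ell))$ is $\bZ[b_1,\dots,b_{\ell-1}]$, where $b_i$ is the image
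of the generator of $H_{2i}(\mathbb{CP}^{\ell-1})$ under
$p\mapsto\gamma_p\gamma_e^{-1}$, with $p$ now a complex line. In the limit there
is an equivalence of H-spaces $\Omega SU\simeq BU$, under which this map
classifies the tautological line bundle or its dual. We write $c_j$ for the
Chern classes in $H^*(\Omega SU)$ and for their pullbacks. The kernel of
$H^{2\ell}(\Omega SU)\to H^{2\ell}(\Omega SU(\ell))$ is then generated by the
primitive class dual to $b_\ell$, which is the Newton class
\begin{equation}\label{eq:newton}
s_\ell=\pm\ell\,c_\ell+(\text{products of lower Chern classes}).
\end{equation}
Let $\sigma:H^q(-)\to H^{q-1}(\Omega-)$ be the cohomology suspension. It
annihilates products of classes of positive degree. The homology of $Q$ has been
studied extensively, see for example~\cite{Yam}. We claim no novelty for the one
fact we need, and prove it for completeness.

\begin{lem}\label{lem:order}
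The class $\sigma c_\ell\in H^{2\ell-1}(Q)$ has order $\ell$.
\end{lem}

\begin{proof}
The first nonzero homotopy group of $SU/SU(\ell)$ is $\pi_{2\ell+1}=\bZ$.
Fundamental groups act trivially on the relative homotopy of a pair of
topological groups. So the relative Hurewicz theorem shows that
\[
\sigma:H^{2\ell}(\Omega SU,\Omega SU(\ell))\to H^{2\ell-1}(\Omega^2SU,Q)
\]
is an isomorphism, both sides being dual to this homotopy group. Therefore the
kernel of $H^{2\ell-1}(\Omega^2SU)\to H^{2\ell-1}(Q)$ is generated by
$\sigma s_\ell=\pm\ell\,\sigma c_\ell$. On $\Omega^2SU\simeq U$, the class
$\sigma c_\ell$ has infinite order.
\end{proof}

Write $P:=P_\ell$. Let $\kappa:\Omega SU(\ell)\to P$ be the inclusion of the
paths ending at $1$. Let $\iota:P\to\Omega SU(\ell)$ extend a path on the upper
half circle to a loop by the rule $\gamma(\bar t)=\overline{\gamma(t)}$. We pull
back the $c_j$ to $P$ along $\iota$.

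\begin{lem}\label{lem:double}
We have $2\,\Phi^*c_j=0$ for $j>0$. If $\ell$ is even, then
$\sigma(\kappa^*\iota^*c_\ell)=2\,\sigma c_\ell$.
\end{lem}

\begin{proof}
As $\Omega U(\ell)$ is homotopy commutative, $\iota\Phi$ is homotopic to the
product of the maps $\gamma_{p_a}\gamma_e^{-1}$. The total Chern class thus
pulls back to $\prod_a(1+z_a)$, where $z_a$ comes from
$H^2(\RP^{\ell-1})=\bZ/2$. This proves the first claim.

The map $\iota\kappa$ is the loop sum of the identity and the automorphism
$\tau$ given by $(\tau\gamma)(t)=\overline{\gamma(\bar t)}$. On
$\mathbb{CP}^{\ell-1}$, the map $\tau$ restricts to complex conjugation, so
$\tau_*b_i=(-1)^ib_i$. Hence $\tau$ acts on $H^{2\ell}$ by $(-1)^\ell=1$, and
$\kappa^*\iota^*c_\ell$ equals $2c_\ell$ modulo products.
\end{proof}

\subsection{Construction of the torsion classes}
Let $F:=F_{n,\ell}$. We write $H^*(P,Y)$ for the relative cohomology of the map
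$\Phi$. The canonical map from the suspension of $F$ to the mapping cone of
$\Phi$ induces homomorphisms
\[
\varphi:H^q(P,Y)\to H^{q-1}(F).
\]
They annihilate products, since products vanish in a suspension. The restriction
of $\varphi(x)$ to the fiber $\Omega P$ of $F\to Y$ is, up to sign, the
suspension of the image of $x$ in $H^q(P)$.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
By Lemma~\ref{lem:double} we can choose lifts $\hat c_j\in H^{2j}(P,Y)$ of the
classes $2c_j$. Put
\[
u:=\varphi(\hat c_\ell)\in H^{2\ell-1}(F).
\]
The rational cohomology of $Y$ lies in degrees divisible by $\ell-1$, so
$H^{2\ell-1}(Y;\bQ)=0$. Hence $H^{2\ell}(P,Y;\bQ)\to H^{2\ell}(P;\bQ)$ is
injective. Since $s_\ell$ vanishes on $P$, equation \eqref{eq:newton} shows that
$\hat c_\ell$ is rationally a combination of products of the $\hat c_j$ with
$j<\ell$. Therefore $u$ is rationally zero.

If $\lambda_\ell\ge3$, then $w(\lambda)-2\ge3\ell-5\ge2\ell-1$. By
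Theorem~\ref{thm:stable}, $H^{2\ell-1}(F)$ embeds in the finitely generated
group $H^{2\ell-1}(\fB_\lambda(\bR))$, so $u$ has finite order. By
Lemma~\ref{lem:double}, its pullback along
$Q\xrightarrow{\Omega\kappa}\Omega P\to F$ is $\pm4\,\sigma c_\ell$. By
Lemma~\ref{lem:order}, the order of $u$ is thus a multiple of
$\ell/\gcd(\ell,4)$. This proves (1).

For (2), let $\xi_a\in H^{\ell-1}(F)$ be the pullback of the orientation class
of the $a$th factor of $Y$. For $b<n$ we define a based map
$f_b:S^{\ell-1}\to\bS\to Y$. Its $b$th coordinate in $\bS$ has degree $1$, its
$n$th coordinate has degree $(-1)^{n-b+1}$, and the others are constant. By
Lemma~\ref{lem:signs}, the composite $\Phi f_b$ is null-homotopic, so $f_b$
lifts to a based map into $F$. Combining the lift with the action of $\Omega P$
on $F$ gives a map
\[
g_b:S^{\ell-1}\times Q\to F
\]
that covers $f_b$ and restricts over the base point to the map $Q\to F$ above.
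Let $\eta$ generate $H^{\ell-1}(S^{\ell-1})$. For $a,b<n$ we have
$g_b^*\xi_a=\pm2\delta_{ab}\,\eta\times1$. Since $\eta^2=0$, it follows that
\[
g_b^*(\xi_au)=\pm8\,\delta_{ab}\;\eta\times\sigma c_\ell.
\]
For $\ell=8r$, the class $8\,\eta\times\sigma c_\ell$ has order $r$. So the
finite subgroup of $H^{3\ell-2}(F)$ generated by $\xi_1u,\dots,\xi_{n-1}u$ maps
onto $(\bZ/r)^{n-1}$. A finite abelian group contains a copy of each of its
quotients. Finally, $\lambda_\ell\ge4$ gives
$w(\lambda)-2\ge4\ell-6\ge3\ell-2$, so $H^{3\ell-2}(F)$ embeds in
$H^{3\ell-2}(\fB_\lambda(\bR))$ by Theorem~\ref{thm:stable}. This proves (2).
The last assertion follows, because $n$ can be arbitrarily large for fixed $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A.~Borel and A.~Haefliger,
\emph{La classe d'homologie fondamentale d'un espace analytique},
Bull. Soc. Math. France 89 (1961).

\bibitem{Bott} R.~Bott,
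\emph{The space of loops on a Lie group},
Michigan Math. J. 5 (1958).

\bibitem{CK} S.~Cautis and J.~Kamnitzer,
\emph{Knot homology via derived categories of coherent sheaves I, II},
Duke Math. J. 142 (2008) and Invent. Math. 174 (2008).

\bibitem{CN} T.-H.~Chen and D.~Nadler,
\emph{Real and symmetric matrices}, arXiv:2006.10279.

\bibitem{CLM} F.~R.~Cohen, T.~J.~Lada and J.~P.~May,
\emph{The homology of iterated loop spaces},
Lecture Notes in Math. 533, Springer, 1976.

\bibitem{ENW} J.~N.~Eberhardt, G.~Naisse and A.~Wilbert,
\emph{Real Springer fibers and odd arc algebras}, arXiv:2003.07297.

\bibitem{GLW} S.~T.~Griffin, J.~Levinson and A.~Woo,
\emph{Springer fibers and the Delta Conjecture at $t=0$}, arXiv:2109.00639.

\bibitem{Har} B.~Harris,
\emph{On the homotopy groups of the classical groups},
Ann. of Math. 74 (1961).

\bibitem{Hat} A.~Hatcher,
\emph{Algebraic topology}, Cambridge University Press, 2002.

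\bibitem{Hone} C.~Hone,
\emph{Real algebraic varieties and their intersection cohomology},
arXiv:2606.09149.

\bibitem{HMW} T.~Hudson, \'A.~K.~Matszangosz and M.~Wendt,
\emph{Chow--Witt rings and topology of flag varieties}, arXiv:2302.11003.

\bibitem{Kim} D.~Kim,
\emph{Stability of Springer representations for type $A$}, arXiv:1612.02381.

\bibitem{LR} A.~D.~Lauda and H.~M.~Russell,
\emph{Oddification of the cohomology of type $A$ Springer varieties},
arXiv:1203.0797.

\bibitem{MS} D.~McDuff and G.~Segal,
\emph{Homology fibrations and the ``group-completion'' theorem},
Invent. Math. 31 (1976).

\bibitem{Mit} S.~A.~Mitchell,
\emph{Quillen's theorem on buildings and the loops on a symmetric space},
Enseign. Math. 34 (1988).

\bibitem{NV} G.~Naisse and P.~Vaz,
\emph{Odd Khovanov's arc algebra}, arXiv:1604.05246.

\bibitem{PS} A.~Pressley and G.~Segal,
\emph{Loop groups}, Oxford University Press, 1986.

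\bibitem{Seg} G.~Segal,
\emph{The topology of spaces of rational functions},
Acta Math. 143 (1979).

\bibitem{Spa} N.~Spaltenstein,
\emph{The fixed point set of a unipotent transformation on the flag manifold},
Indag. Math. 38 (1976).

\bibitem{Ste} R.~Steinberg,
\emph{On the desingularization of the unipotent variety},
Invent. Math. 36 (1976).

\bibitem{Tan} T.~Tanisaki,
\emph{Defining ideals of the closures of the conjugacy classes and
representations of the Weyl groups},
T\^ohoku Math. J. 34 (1982).

\bibitem{Yam} A.~Yamaguchi,
\emph{The homology of double loop spaces of complex Stiefel manifolds},
Publ. RIMS 22 (1986).

\end{thebibliography}

\end{document}
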